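\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\s}{\mathsf s}
\newcommand{\tg}{\mathsf t}
\newcommand{\one}{\mathsf 1}
\newcommand{\Tm}{T\bar{\mathsf m}}
\newcommand{\lv}{\overleftarrow}
\newcommand{\rv}{\overrightarrow}
\newcommand{\df}{\mathrm{def}}
\newcommand{\dl}{\mathrm{def,lin}}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\lin}{\operatorname{lin}}

\title[Deformations of VB-groupoids via a filtration]{The van Est theorem and Morita invariance for deformations of VB-groupoids, via a filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

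\begin{document}

\begin{abstract}
La Pastina and Vitagliano proved that the linear deformation cohomology of a VB-groupoid satisfies a van Est theorem and is Morita invariant. Their proofs reduce these statements to the corresponding theorems for other cohomologies. We prove both directly, with one argument. In each case the comparison map is surjective, and its kernel has a filtration indexed by the vertices of a simplex of the nerve. The successive quotients are fiberwise de Rham complexes in the first case and \v Cech complexes in the second.
\end{abstract}

\maketitle

\section*{Introduction}

A Lie groupoid can be differentiated to a Lie algebroid, and it can be regarded as a presentation of a differentiable stack. A cohomology attached to Lie groupoids therefore raises two questions: how much of it the algebroid sees, and whether it depends only on the stack. Crainic answered both for differentiable cohomology \cite{Cr}, and Crainic, Mestre and Struchiner did so for deformation cohomology \cite{CMS}.

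For a VB-groupoid $\W$, the relevant complex is the \emph{linear deformation complex}, first defined in \cite{ETV}. The two questions are answered by the main theorems of La Pastina's thesis \cite[Subsections 4.1.3 and 4.1.4]{LP}, obtained with Vitagliano \cite{LPV}. The first says that \emph{the van Est map is an isomorphism on linear deformation cohomology in degrees $p<n$, provided the base groupoid has $n$-connected source fibers}. The second says that \emph{Morita equivalent VB-groupoids have isomorphic linear deformation cohomologies}.

Both are proved there by reduction. The first is deduced from \cite[Theorem 10.1]{CMS}, which rests on the van Est theorem for representations up to homotopy \cite{AS}. Van Est theorems of this kind are obtained from a double complex, and one must then identify the resulting isomorphism with the explicit differentiation formula; see \cite{Cr}, and \cite{LM,MS} for a treatment by the perturbation lemma. The second is deduced from the results of del Hoyo and Ortiz on VB-Morita maps and VB-cohomology \cite{HO}, applied to the two VB-groupoid structures on $T^*\W$. Later work extends Morita invariance to more general coefficients \cite{HOS,TV} and gives explicit transfer formulas, which reach deformation cohomology through the cotangent groupoid \cite{Br}.

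Here we work in the deformation complex itself, and look at the kernel of the comparison map. For Morita invariance this map is the restriction from a groupoid containing both given ones. We filter its kernel by the position of the last vertex lying outside the subgroupoid. For the van Est map, which differentiates the arrows of a cochain one at a time, we filter by the step at which the cochain becomes zero. In both cases only the last few terms of the differential survive on the successive quotients, and what remains is a familiar exact complex.

No double complex, representation up to homotopy or cotangent groupoid is needed, and we assume no earlier van Est or Morita invariance theorem. Morita invariance follows from a partition of unity. The van Est theorem uses one outside result, the Poincar\'e lemma along the fibers of a submersion.

Several ideas are borrowed. The filtration is modeled on that of Hochschild and Serre \cite{HS}. Linking groupoids are standard in operator algebras, see e.g.~\cite{SW}. The passage to linear cochains by taking a Taylor coefficient comes from \cite{CD} and \cite{LP,LPV}; we include the few lines that we need. Cabrera and del Hoyo \cite{CH} also regard the van Est map, for scalar cochains, as a quotient map, and prove their isomorphism theorem by d\'ecalage.

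The paper has two sections. Section \ref{sec:prel} fixes definitions and notation. In Section \ref{sec:main}, Subsection \ref{sec:lin} deals with linearization, Subsection \ref{sec:ve} with the van Est theorem and Subsection \ref{sec:morita} with Morita invariance. The last two are independent of each other.

\section{Preliminaries}\label{sec:prel}

Manifolds are Hausdorff and second countable. Dimensions, and ranks of vector bundles, may vary from one connected component to another.

\subsection{Deformations of Lie groupoids}

Let $\G\rightrightarrows M$ be a Lie groupoid, with source $\s$, target $\tg$, division $\bar{\mathsf m}(g,h)=gh^{-1}$ and Lie algebroid $A=\ker T\s|_M$. We identify $M$ with the units, so that $T\G|_M=A\oplus TM$. A section $\alpha$ of $A$ defines a right-invariant vector field $\rv\alpha$, and $\lv\alpha$ is its push-forward by the inversion. Both assignments preserve brackets, $[\lv\alpha,\rv\beta]=0$, and $\lv\alpha+\rv\alpha$ is tangent to $M$. For $v\in T_g\G$ and $a\in A_{\tg(g)}$, the groupoid axioms give
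\begin{equation}\label{eq:div}
\begin{aligned}
\Tm(v,T\s(v))&=v, & \Tm(v,v)&\in TM,\\
\Tm(TR_{gh}a,0_h)&=TR_g a, & \Tm(0_g,\beta_{\s(g)})&=\lv\beta_g,
\end{aligned}
\end{equation}
where $R$ denotes right translation.

An \emph{$m$-simplex} is a string $\gamma=(g_0,\dots,g_{m-1})\in\G^{(m)}$ of arrows $g_i:x_{i+1}\to x_i$. Its \emph{vertices} are $x_0,\dots,x_m$. The face $\partial_i$ deletes $x_i$, and the degeneracy $e_i$ repeats it.

\begin{definition}[\cite{CMS}]
For $m\ge1$, a \emph{cochain on $m$-simplices} is a smooth map $c:\G^{(m)}\to T\G$ such that $c(\gamma)\in T_{g_0}\G$ and $T\s\circ c=s_c\circ\partial_0$ for some $s_c:\G^{(m-1)}\to TM$. A cochain on $0$-simplices is a section of $A$. Cochains on $m$-simplices form the degree $m-1$ part of the \emph{deformation complex} $C_\df(\G)$. The differential is $\delta\alpha=-\lv\alpha-\rv\alpha$ for $m=0$. For $m\ge1$ it is
\[
\delta c=\delta'c+(-1)^{m+1}\partial_{m+1}^*c,\qquad
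\delta'c:=-\Tm(\partial_1^*c,\partial_0^*c)+\sum_{i=2}^{m}(-1)^i\partial_i^*c .
\]
\end{definition}

Degrees are as in \cite{LP}. Our sign of $\delta\alpha$ is the opposite of the one used there, which changes no cocycle or coboundary.

By a partition of unity, choose a splitting $\Sigma:\s^*TM\to T\G$ of $T\s$ that is the inclusion of $TM$ along the units. The formula
\begin{equation}\label{eq:split}
c(\gamma)=TR_{g_0}\,u_c(\gamma)+\Sigma_{g_0}\,s_c(\partial_0\gamma)
\end{equation}
identifies cochains with arbitrary pairs $(u_c,s_c)$ of sections of $x_0^*A\to\G^{(m)}$ and $x_0^*TM\to\G^{(m-1)}$. We call $c$ \emph{vertical} where its values lie in $\ker T\s$, and there we identify it with $u_c$. Sections of $A$ count as vertical. We put
\[
\delta_j:=\sum_{i>j}(-1)^i\partial_i^* ,
\]
with the understanding that $\delta_0$ acts on vertical cochains, through $u_c$.

For $0\le j<m$, let $\nu_jc=e_j^*c$ if $j\geq1$, and let $\nu_0c$ be the vertical cochain given by the $A$-component of $e_0^*c$. For $j\ge m$ put $\nu_jc=0$. A cochain is \emph{normalized} if all $\nu_jc$ vanish. Equivalently, $u_c$ and $s_c$ vanish on every simplex containing a unit. The next fact is \cite[Proposition 11.8]{CMS}. We recall its classical proof \cite{EM} for completeness.

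\begin{proposition}\label{prop:norm}
Normalized cochains form a subcomplex $\widehat C_\df(\G)$, and its inclusion in $C_\df(\G)$ is a quasi-isomorphism. The same holds for the cochains invariant under any given set of automorphisms of $\G$.
\end{proposition}

\begin{proof}
Let $N_j=\bigcap_{i<j}\ker\nu_i$. For $c\in N_j$ we have $\nu_j\delta c=-\delta_j\nu_jc$. Indeed, evaluate $\delta c$ on $e_j\gamma$. If $j\ge2$, the faces $\partial_i$ with $i<j$ give zero, and $\partial_j$ cancels $\partial_{j+1}$. By \eqref{eq:div}, the $\Tm$ term cancels $\partial_2$ if $j=1$, and has no $A$-component if $j=0$. The remaining faces give $-\delta_j\nu_jc$. Hence every $N_j$ is a subcomplex.

The simplicial identities give $\nu_jN_j\subset N_j$, and $\nu_j\delta_j+\delta_j\nu_j=(-1)^{j+1}$ on $m$-simplices with $m\ge j$. Suppose that $c\in N_j$ and $\delta c$ is normalized, and put $b=\nu_jc$. Then $\delta_jb=0$, so $\nu_j\delta b=(-1)^jb$ and $c-(-1)^j\delta b\in N_{j+1}$. Iterating, we can normalize $c$ by subtracting a coboundary. This proves both injectivity and surjectivity in cohomology. Finally, $\delta$ and the $\nu_j$ commute with automorphisms.
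\end{proof}

\subsection{Deformations of Lie algebroids}

The space $C^k_\df(A)$ consists of the skew-symmetric $\mathbb R$-multilinear maps $c:\Gamma(A)^{k+1}\to\Gamma(A)$ having a \emph{symbol} $\sigma_c:\wedge^kA\to TM$, in the sense that
\[
c(\alpha_0,\dots,f\alpha_k)=f\,c(\alpha_0,\dots,\alpha_k)+\sigma_c(\alpha_0,\dots,\alpha_{k-1})(f)\,\alpha_k .
\]
Where $A$ has rank zero, the symbol is kept as part of the data. Also, $C^{-1}_\df(A)=\Gamma(A)$. The differential $\delta$ is the Chevalley--Eilenberg differential of the Lie algebra $\Gamma(A)$ with adjoint coefficients \cite{CM}.

Let $c$ be a normalized cochain on $m$-simplices and $\alpha\in\Gamma(A)$. We define a normalized cochain $r_\alpha c$ on $(m-1)$-simplices. If $m\ge2$, differentiate $c$ along $\lv\alpha$ in the last arrow, and then set that arrow equal to a unit. If $m=1$, then $c$ is an $\s$-projectable vector field, and $r_\alpha c=[c,\rv\alpha]|_M$. The \emph{van Est map} is
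\begin{equation}\label{eq:VE}
\VE(c)(\alpha_1,\dots,\alpha_m)=\sum_{\tau\in S_m}(-1)^\tau\, r_{\alpha_{\tau(1)}}\cdots r_{\alpha_{\tau(m)}}c ,
\end{equation}
and the identity for $m=0$. We shall prove below that it is a cochain map to $C_\df(A)$.

\begin{remark}
The formula in \cite{LP} uses $(-1)^kr_\alpha$ in degree $k$ and composes the operators in the reverse order. Each change contributes the sign $(-1)^{k(k+1)/2}$, so the two maps agree.
\end{remark}

\subsection{VB-groupoids}

A \emph{VB-groupoid} is a Lie groupoid $\W\rightrightarrows E$ with vector bundle structures $\W\to\G$ and $E\to M$ whose homotheties $h_\lambda$, $\lambda\ge0$, are groupoid morphisms. This is equivalent to the usual definition \cite{BCH}. Source and target are submersive vector bundle maps, so they are fiberwise surjective. Consequently each $\W^{(m)}\to\G^{(m)}$ is a vector bundle, and the source fibers of $\W$ are affine bundles over those of $\G$.

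Let $W$ be the Lie algebroid of $\W$. For $\lambda>0$ the automorphism $h_\lambda$ acts on $C_\df(\W)$ and $C_\df(W)$, and the invariant cochains are called \emph{linear}. They form complexes $C_\dl(\W)$ and $C_\dl(W)$, with cohomologies $H_\dl(\W)$ and $H_\dl(W)$. By Proposition \ref{prop:norm}, the normalized subcomplex $\widehat C_\dl(\W)$ also computes $H_\dl(\W)$.

A morphism of VB-groupoids $\Psi:\W_1\to\W_2$, given by $\psi:E_1\to E_2$ on objects, is a \emph{VB-Morita map} \cite{HO} if it has the following two properties.
\begin{enumerate}
\item It is \emph{fully faithful}: $(\tg,\Psi,\s)$ exhibits $\W_1$ as the fiber product of manifolds $E_1\times_{E_2}\W_2\times_{E_2}E_1$.
\item It is \emph{essentially surjective}: on $P:=\{(w,y)\in\W_2\times E_1:\s(w)=\psi(y)\}$, the map $(w,y)\mapsto\tg(w)$ is a surjective submersion onto $E_2$.
\end{enumerate}
Morita equivalence of VB-groupoids is the equivalence relation generated by these maps.

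\section{Deformations of VB-groupoids}\label{sec:main}

In this section we prove the two theorems. Each follows from a statement about a kernel that holds for every Lie groupoid. We begin by checking that such statements pass to linear cochains.

\subsection{The linearization map}\label{sec:lin}

Let $\W$ be a VB-groupoid. In this subsection $F$ denotes either the van Est map of $\W$, or the restriction of cochains to the part of $\W$ lying over an open subset of $M$. In both cases $F$ commutes with $h_\lambda^*$, so it preserves linear cochains.

\begin{lemma}\label{lem:lin}
Suppose that $F$ is a surjective cochain map whose kernel is exact in degree $p$. Then the map induced by $F$ between the linear subcomplexes has the same properties.
\end{lemma}

\begin{proof}
Take vector bundle coordinates $(x,u)$ on $\W$ and $(y,v)$ on $\W^{(m)}$. If $c=a^i\partial_{x^i}+b^\mu\partial_{u^\mu}$, then
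\[
c_\lambda:=\lambda\,h_\lambda^*c=\lambda\, a^i(y,\lambda v)\,\partial_{x^i}+b^\mu(y,\lambda v)\,\partial_{u^\mu}
\]
extends smoothly to $\lambda=0$. So we can define
\[
\lin c:=\frac{d}{d\lambda}\Big|_{0}c_\lambda=a^i(y,0)\,\partial_{x^i}+v^\kappa\frac{\partial b^\mu}{\partial v^\kappa}(y,0)\,\partial_{u^\mu},
\]
which is invariant under homotheties. Being a cochain, and being normalized, are linear conditions on the values of $c$, so $\lin c$ inherits them from the $c_\lambda$.

The operator $F$ is built from pull-backs, derivatives and bundle maps, so it commutes with $d/d\lambda$. If $Fc$ is linear, then $Fc_\lambda=\lambda Fc$, hence $F(\lin c)=Fc$. The same holds with $\delta$ in place of $F$. Therefore a preimage $c$ of a linear cochain can be replaced by $\lin c$. Likewise, a primitive $b\in\ker F$ of a linear cocycle can be replaced by $\lin b\in\ker F$.
\end{proof}

\subsection{The van Est map}\label{sec:ve}

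The only outside result that we need concerns submersions. It is \cite[Theorem 2]{Cr} for the zero Lie algebroid; see also \cite{Bu}.

\begin{lemma}[Fiberwise Poincar\'e lemma]\label{lem:poincare}
Let $\pi:X\to B$ be a surjective submersion with $n$-connected fibers, and let $V\to B$ be a vector bundle. For $1\le q\le n$, every closed $\pi^*V$-valued $q$-form along the fibers of $\pi$ is the fiberwise differential of a smooth form along the fibers.
\end{lemma}

Fix a Lie groupoid $\G\rightrightarrows M$. We first study the differentiation of a single arrow, with coefficients in a vector bundle $V\to M$.

A \emph{$q$-form on $m$-simplices} is a section of $\wedge^qx_m^*A^*\otimes x_0^*V$ over $\G^{(m)}$. For $m\ge1$, the fibers of $\partial_m$ are $\tg$-fibers, parametrized by the last arrow. The vector fields $\lv\alpha$ identify our forms with differential forms along these fibers. The fiberwise differential is
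\begin{equation}\label{eq:koszul}
\begin{aligned}
d\omega(\alpha_0,\dots,\alpha_q)={}&\sum_i(-1)^i\,\lv{\alpha_i}\,\omega(\dots,\widehat{\alpha_i},\dots)\\
&+\sum_{i<l}(-1)^{i+l}\omega([\alpha_i,\alpha_l],\dots,\widehat{\alpha_i},\dots,\widehat{\alpha_l},\dots),
\end{aligned}
\end{equation}
and it commutes with left translations of the last arrow. Write $\omega|_\one$ for the form on $(m-1)$-simplices obtained by setting the last arrow equal to a unit, and put
\[
\Lambda\omega:=(d\omega)|_\one .
\]
Finally, let $\Omega^{m,q}(V)$ be the space of $q$-forms that vanish on every $m$-simplex containing a unit.

\begin{lemma}\label{lem:step}
For $m,q\ge0$, the map $\Lambda:\Omega^{m+1,q}(V)\to\Omega^{m,q+1}(V)$ is surjective. Its kernels form a complex under $d$. If $\G$ has $n$-connected source fibers, this complex is exact in degrees $q\le n$.
\end{lemma}

\begin{proof}
By a partition of unity, choose a section $\ell$ of $\tg^*A\to\G$ with $\ell|_M=0$ and $(\lv\alpha\,\ell)|_M=\alpha$ for all $\alpha$. A form $\theta$ on $m$-simplices gives, at each simplex, a constant form on the vector space $A_{x_m}$. Pull it back along $\ell:\tg^{-1}(x_m)\to A_{x_m}$. The result is a closed form $\ell^*\theta$ on $(m+1)$-simplices, with $(\ell^*\theta)|_\one=\theta$.

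Let $\theta\in\Omega^{m,q+1}(V)$, and let $\xi$ be the Euler vector field of $A_{x_m}$. Then $\omega=\ell^*(\iota_\xi\theta)/(q+1)$ lies in $\Omega^{m+1,q}(V)$ and $d\omega=\ell^*\theta$. Hence $\Lambda\omega=\theta$, which proves surjectivity. If $\Lambda\omega=0$, then $d\omega\in\Omega^{m+1,q+1}(V)$ and $\Lambda d\omega=0$, so the kernels form a complex.

Now let $\omega\in\Omega^{m+1,q}(V)$ be closed, with $q\le n$. If $q=0$, it is constant on the connected fibers and $\omega|_\one=0$, so it vanishes. If $q\ge1$, Lemma \ref{lem:poincare} gives a primitive $\eta$, which we correct. For $0\le i<m$, let
\[
\pi_i(\dots,g_i,g_{i+1},\dots)=(\dots,\one,g_ig_{i+1},\dots).
\]
The operator $\pi_i^*$ commutes with $d$ and kills $\omega$. Replace $\eta$ by $\eta-\pi_i^*\eta$ successively for $i=0,\dots,m-1$. We obtain a primitive that vanishes whenever one of $g_0,\dots,g_{m-1}$ is a unit. Then $\eta-\ell^*(\eta|_\one)$ is a primitive in $\Omega^{m+1,q-1}(V)$. It lies in $\ker\Lambda$, because $\omega|_\one=0$.
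\end{proof}

We turn to deformation cochains. For $j\ge1$, let $\F^{j,q}$ be the space of alternating $q$-linear maps from $\Gamma(A)$ to normalized cochains on $j$-simplices. We require $C^\infty(M)$-multilinearity, where $f$ acts on cochains as multiplication by $f(x_j)$. By \eqref{eq:split},
\begin{equation}\label{eq:sum}
\F^{j,q}=\Omega^{j,q}(A)\oplus\Omega^{j-1,q}(TM).
\end{equation}
Put also $\F^{0,q}=C^{q-1}_\df(A)$. For $\omega\in\F^{j,q}$ with $j\ge1$, define
\begin{equation}\label{eq:Lambda}
\Lambda\omega(\alpha_0,\dots,\alpha_q)=\sum_i(-1)^i\,r_{\alpha_i}\,\omega(\dots,\widehat{\alpha_i},\dots).
\end{equation}
By \eqref{eq:VE}, $\VE=\Lambda^m$ on $\F^{m,0}=\widehat C_\df^{m-1}(\G)$.

For $j\ge2$, the space $T_{g_0}\G$ is constant along the fibers of $\partial_j$. So $d$ is defined on forms with values in cochains on $j$-simplices, normalized or not. On normalized ones, \eqref{eq:koszul} shows that $\Lambda\omega=(d\omega)|_\one$, and we use this formula to extend $\Lambda$ to the others. Applying $\delta'$ to the values of a form, we set
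\[
D:=\Lambda\delta'\ \text{ on }\F^{j,\bullet}\text{ for }j\ge1,\qquad D:=\delta\ \text{ on }\F^{0,\bullet}.
\]

\begin{lemma}\label{lem:tower}
For $j\ge0$, $\Lambda$ maps $\F^{j+1,q}$ onto $\F^{j,q+1}$, and $\Lambda D=D\Lambda$ on $\F^{j+1,\bullet}$. The kernel of $\Lambda$ is a direct sum of kernels from Lemma \ref{lem:step}, and $D=(-1)^{j+1}d$ on it.
\end{lemma}

\begin{proof}
Suppose first that $j\ge1$. Then $d$ and $\Lambda$ act separately on the two summands in \eqref{eq:sum}. This gives the surjectivity and the description of the kernel. Let $\omega\in\F^{j+1,q}$. Among the faces occurring in $\delta'\omega$, the maps $\partial_0,\dots,\partial_j$ leave the last arrow alone, and $\partial_{j+1}$ translates it on the left. So $d$ commutes with $\delta'$. Setting the last arrow equal to a unit, we get
\[
D\omega=\delta'\Lambda\omega+(-1)^{j+1}d\omega .
\]
This is $(-1)^{j+1}d\omega$ if $\Lambda\omega=0$. Since $\Lambda d=0$, it also gives $\Lambda D\omega=D\Lambda\omega$.

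Now let $j=0$, so that our forms take values in normalized projectable vector fields $X$. We will use the identity
\begin{equation}\label{eq:vert}
[\lv\alpha+\rv\alpha,Y]|_M=[\alpha,Y|_M]\qquad\text{for every vertical vector field }Y .
\end{equation}
It is clear if $Y$ is right-invariant. If $Y|_M=0$, it holds because $\lv\alpha+\rv\alpha$ is tangent to $M$. Every vertical field is a sum of two fields of these kinds.

\emph{The image and the kernel.} We have
\[
r_\alpha((f\circ\s)X)=f\,r_\alpha X,\qquad r_{f\alpha}X=f\,r_\alpha X+s_X(f)\,\alpha .
\]
So for $\omega=(u,s_\omega)\in\F^{1,q}$, the map $\Lambda\omega$ belongs to $C^q_\df(A)$ and has symbol $(-1)^qs_\omega$. If $X$ is vertical, then $X|_M=0$, and $[\lv\alpha,X]$ is the vertical field $\lv\alpha\,u_X$. By \eqref{eq:vert}, $r_\alpha X=(\lv\alpha\,u_X)|_M$. Thus on the summand $\Omega^{1,q}(A)$, $\Lambda$ is the map of Lemma \ref{lem:step}, whose image consists of all cochains with zero symbol. As $s_\omega$ is arbitrary, $\Lambda$ is surjective. Its kernel is that of Lemma \ref{lem:step} for $m=0$ and $V=A$.

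\emph{The operator $D$.} Let $h_\epsilon$ be the integral curve of $\lv\alpha$ starting at $\one_{\s(g)}$, and put
\[
(\nabla_\alpha X)_g:=\frac{d}{d\epsilon}\Big|_0\Tm(X_{gh_\epsilon},X_{h_\epsilon}).
\]
Since $\Tm(X_g,X_\one)=X_g$, we have $D=-d_\nabla$, where $d_\nabla$ is given by \eqref{eq:koszul} with $\nabla_\alpha$ in place of $\lv\alpha$. On the domain of $\bar{\mathsf m}$, the flow of $(\lv\alpha,\lv\alpha)$ leaves $\bar{\mathsf m}$ invariant. So the derivative above is $\Tm$ applied to the Lie derivative of $(X,X)$ along $(\lv\alpha,\lv\alpha)$, at the point $(g,\one)$. By \eqref{eq:div}, this means that
\begin{equation}\label{eq:nabla}
\nabla_\alpha X=[\lv\alpha,X]+\lv\zeta,\qquad \zeta:=\text{the $A$-component of }[\lv\alpha,X]|_M .
\end{equation}
For vertical $X$ we have $\zeta=r_\alpha X$. Hence $d_\nabla\omega=d\omega+\lv{\Lambda\omega}$ for $\omega\in\Omega^{1,q}(A)$, and $D=-d$ on $\ker\Lambda$.

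\emph{The identity $\Lambda D=\delta\Lambda$.} Left- and right-invariant fields commute, so \eqref{eq:nabla} gives $r_\beta\nabla_\alpha X=[\lv\alpha,[X,\rv\beta]]|_M$. Applying \eqref{eq:vert} to $Y=[X,\rv\beta]$, we find
\[
[\alpha,r_\beta X]-r_\beta\nabla_\alpha X=[\rv\alpha,[X,\rv\beta]]|_M .
\]
By the Jacobi identity, this expression minus the one with $\alpha$ and $\beta$ exchanged equals $r_{[\alpha,\beta]}X$. In other words, $r$ is closed as a $1$-cochain of $\Gamma(A)$ with values in $\operatorname{Hom}_{\mathbb R}(\widehat C^0_\df(\G),\Gamma(A))$, where $\Gamma(A)$ acts through $\nabla$ and the bracket. Formula \eqref{eq:Lambda} says that $\Lambda\omega=r\wedge\omega$. The Leibniz rule then gives $\delta\Lambda\omega=-r\wedge d_\nabla\omega=\Lambda D\omega$.
\end{proof}

\begin{proposition}\label{prop:ve}
The van Est map $\widehat C_\df(\G)\to C_\df(A)$ is a surjective cochain map. If $\G$ has $n$-connected source fibers, its kernel is exact in degrees $p\le n$.
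\end{proposition}

\begin{proof}
On $m$-simplices, define $V_j=\Lambda^{m-j}:\F^{m,0}\to\F^{j,m-j}$ for $0\le j\le m$. These maps are surjective by Lemma \ref{lem:tower}, and $V_0=\VE$.

For $m\ge1$, the term $\partial_{m+1}^*c$ of $\delta c$ does not depend on the last arrow, so $\Lambda\delta c=Dc$. For $m=0$ the same identity reads $r_\beta\delta\alpha=[\beta,\alpha]$, which is clear. Lemma \ref{lem:tower} now gives
\[
V_j\delta c=DV_jc .
\]
In particular, $\VE$ is a cochain map.

Let $K_j=\ker V_j$, with $K_j=0$ on $m$-simplices for $m\le j$. These are subcomplexes, and
\[
\ker\VE=K_0\supset K_1\supset K_2\supset\cdots
\]
is a filtration that is finite in each degree. The map $V_{j+1}$ identifies the degree $p$ part of $K_j/K_{j+1}$ with the kernel of $\Lambda$ on $\F^{j+1,p-j}$. The differential becomes $\pm d$. By Lemma \ref{lem:step}, each quotient is exact in degrees $p\le n$, and hence so is $K_0$.
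\end{proof}

\begin{theorem}[Linear van Est theorem]
Let $\W$ be a VB-groupoid over $\G$, with Lie algebroid $W$. The van Est map restricts to a cochain map $\widehat C_\dl(\W)\to C_\dl(W)$. If $\G$ has $n$-connected source fibers, the induced map
\[
H^p_\dl(\W)\longrightarrow H^p_\dl(W)
\]
is an isomorphism for $p<n$, and is injective for $p=n$.
\end{theorem}

\begin{proof}
The first claim holds because $\VE$ is a cochain map commuting with automorphisms. The source fibers of $\W$ are affine bundles over those of $\G$, so they are $n$-connected. By Proposition \ref{prop:ve} and Lemma \ref{lem:lin}, $\VE$ is surjective on linear cochains, with kernel exact in degrees $p\le n$. The long exact cohomology sequence concludes the proof.
\end{proof}

\subsection{Morita invariance}\label{sec:morita}

Deformation cochains cannot be pulled back along arbitrary morphisms, but they can be restricted to open subgroupoids. It turns out that restrictions suffice.

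\begin{proposition}\label{prop:res}
Let $\G\rightrightarrows M$ be a Lie groupoid, and let $U\subset M$ be an open and closed subset meeting every orbit. Then the restriction $C_\df(\G)\to C_\df(\G|_U)$ is surjective and its kernel is acyclic.
\end{proposition}

\begin{proof}
For surjectivity, extend $u_c$ and $s_c$ by zero.

Let $K_j$ consist of the cochains that vanish on every simplex with $x_i\in U$ for all $i\ge j$. A face of such a simplex is again of this kind, so $K_j$ is a subcomplex. The kernel of the restriction is $K_0$, we have $K_j\supset K_{j+1}$, and $K_j=0$ on $m$-simplices for $j>m$. It is therefore enough to show that a cocycle $c\in K_j$ can be moved into $K_{j+1}$ by subtracting the coboundary of an element of $K_j$.

Let $S_j$ be the open and closed set of simplices with $x_j\notin U$ and $x_i\in U$ for all $i>j$. An element of $K_j$ lies in $K_{j+1}$ exactly when it vanishes on $S_j$. If $\gamma\in S_j$, then every element of $K_j$ vanishes on the faces $\partial_i\gamma$ with $i\le j$, while the other faces lie in $S_j$. Hence
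\begin{equation}\label{eq:tail}
\delta b=\delta_jb\quad\text{on }S_j,\qquad\text{for all }b\in K_j .
\end{equation}
For $j=0$ this uses the third identity in \eqref{eq:div}, together with the fact that $b$ is vertical on $S_0$. The latter holds because $T\s(b(\gamma))=T\s(b(e_0\partial_0\gamma))$, and all vertices of $e_0\partial_0\gamma$ lie in $U$.

The map $\tg:\s^{-1}(U)\to M$ is a surjective submersion. Choose local sections $k_a$ of it whose domains cover $M$, and a subordinate partition of unity $(\chi_a)$. Given $\gamma\in S_j$ with $x_j$ in the domain of $k_a$, insert a vertex of $U$ after $x_j$:
\[
\gamma^a=\big(g_0,\dots,g_{j-1},\ k_a(x_j),\ k_a(x_j)^{-1}g_j,\ g_{j+1},\dots\big)\in S_j .
\]
If $x_j$ is the last vertex, we simply append $k_a(x_j)$. Then $\partial_{j+1}\gamma^a=\gamma$, and $\partial_{i+1}\gamma^a=(\partial_i\gamma)^a$ for $i>j$. Define
\[
b(\gamma)=(-1)^{j+1}\sum_a\chi_a(x_j)\,c(\gamma^a)\quad\text{on }S_j,\qquad b=0\quad\text{elsewhere}.
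\]
This is a cochain in $K_j$. Indeed, for $j\ge1$ the insertion leaves $g_0$ unchanged, and both the insertion and membership in $S_j$ depend only on $\partial_0\gamma$. For $j=0$ the formula is applied to $u_c$, and $b$ is vertical.

By \eqref{eq:tail}, for $\gamma\in S_j$ we have
\[
0=\delta c(\gamma^a)=(-1)^{j+1}c(\gamma)-\sum_{i>j}(-1)^ic\big((\partial_i\gamma)^a\big).
\]
Multiply by $\chi_a(x_j)$ and sum over $a$. We get $c=\delta_jb=\delta b$ on $S_j$, that is, $c-\delta b\in K_{j+1}$.
\end{proof}

\begin{theorem}[Morita invariance]
A VB-Morita map $\Psi:\W_1\to\W_2$ induces an isomorphism $H_\dl(\W_1)\cong H_\dl(\W_2)$. Hence Morita equivalent VB-groupoids have isomorphic linear deformation cohomologies.
\end{theorem}

\begin{proof}
Let $E=E_1\sqcup E_2$, and let $\phi:E\to E_2$ be $\psi$ on $E_1$ and the identity on $E_2$. The \emph{linking groupoid} $\mathcal L\rightrightarrows E$ has as arrows $y\to y'$ the triples $(y',w,y)$, where $w:\phi(y)\to\phi(y')$ is an arrow of $\W_2$. They are composed as in $\W_2$. Sorting arrows by their endpoints and using full faithfulness, we get
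\[
\mathcal L=\W_1\sqcup P\sqcup P^{-1}\sqcup\W_2 ,
\]
where $P$ is the manifold in the definition of essential surjectivity.

The source $P\to E_1$ is a submersion, being a base change of the source of $\W_2$. The target $P\to E_2$ is a submersion by essential surjectivity. A map into $\mathcal L$ is smooth exactly when its three components are, so all structure maps are smooth. Thus $\mathcal L$ is a Lie groupoid.

Since the source of $\W_2$ is fiberwise surjective, $P$ is a vector bundle over $\G_2\times_{M_2}M_1$. So $\mathcal L$ is a vector bundle. Its homotheties act componentwise on triples, hence by groupoid morphisms. Therefore $\mathcal L$ is a VB-groupoid.

Both $E_1$ and $E_2$ are open and closed in $E$ and meet every orbit, and $\mathcal L|_{E_i}=\W_i$. By Proposition \ref{prop:res} and Lemma \ref{lem:lin}, the two restrictions
\[
C_\dl(\W_1)\longleftarrow C_\dl(\mathcal L)\longrightarrow C_\dl(\W_2)
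\]
are quasi-isomorphisms.
\end{proof}

\begin{remark}
The isomorphism is induced by restrictions, so it does not depend on any of the choices made above. For vector bundles of rank zero every cochain is linear, and the two theorems reduce to the van Est theorem and the Morita invariance theorem of \cite{CMS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} C. Arias Abad and F. Sch\"atz, \emph{Deformations of Lie brackets and representations up to homotopy}, Indag. Math. 22 (2011), 27--54.

\bibitem{Br} O. Brahic, \emph{Explicit cohomological transfer for Morita equivalent Lie groupoids}, arXiv:2611.21212.

\bibitem{Bu} N. Buchdahl, \emph{On the relative de Rham sequence}, Proc. Amer. Math. Soc. 87 (1983), 363--366.

\bibitem{BCH} H. Bursztyn, A. Cabrera and M. del Hoyo, \emph{Vector bundles over Lie groupoids and algebroids}, Adv. Math. 290 (2016), 163--207.

\bibitem{CH} A. Cabrera and M. del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.

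\bibitem{CD} A. Cabrera and T. Drummond, \emph{Van Est isomorphism for homogeneous cochains}, Pacific J. Math. 287 (2017), 297--336.

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003), 681--721.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, \emph{Deformations of Lie groupoids}, Int. Math. Res. Not. (2020); arXiv:1510.02530.

\bibitem{CM} M. Crainic and I. Moerdijk, \emph{Deformations of Lie brackets: cohomological aspects}, J. Eur. Math. Soc. 10 (2008), 1037--1059.

\bibitem{HO} M. del Hoyo and C. Ortiz, \emph{Morita equivalences of vector bundles}, Int. Math. Res. Not. (2020); arXiv:1612.09289.

\bibitem{HOS} M. del Hoyo, C. Ortiz and F. Studzinski, \emph{On the cohomology of differentiable stacks}, arXiv:2410.02570.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{Cohomology theory in abstract groups. I}, Ann. of Math. 48 (1947), 51--78.

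\bibitem{ETV} C. Esposito, A. G. Tortorella and L. Vitagliano, \emph{Infinitesimal automorphisms of VB-groupoids and algebroids}, Q. J. Math. 70 (2019), 1039--1089.

\bibitem{HS} G. Hochschild and J.-P. Serre, \emph{Cohomology of group extensions}, Trans. Amer. Math. Soc. 74 (1953), 110--134.

\bibitem{LP} P. P. La Pastina, \emph{Deformations of vector bundles in the categories of Lie algebroids and groupoids}, PhD thesis, arXiv:2001.07559.

\bibitem{LPV} P. P. La Pastina and L. Vitagliano, \emph{Deformations of vector bundles over Lie groupoids}, arXiv:1907.05670.

\bibitem{LM} D. Li-Bland and E. Meinrenken, \emph{On the van Est homomorphism for Lie groupoids}, arXiv:1403.1191.

\bibitem{MS} E. Meinrenken and M. A. Salazar, \emph{Van Est differentiation and integration}, arXiv:1906.02080.

\bibitem{SW} A. Sims and D. P. Williams, \emph{Renault's equivalence theorem for reduced groupoid $C^*$-algebras}, J. Operator Theory 68 (2012), 223--239.

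\bibitem{TV} X. Tang and J. Villatoro, \emph{Simplicial sheaves of modules and Morita invariance of groupoid cohomology}, arXiv:2509.07285.

\end{thebibliography}

\end{document}
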